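\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wx}{W^{1,\infty}_X}
\newcommand{\wxl}{W^{1,\infty}_{X,loc}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Necessity and Sufficiency of the Aronsson Equation]{Necessity and Sufficiency of the Aronsson Equation for Absolute Minimizers in Carnot-Carath\'eodory Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

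\begin{document}

\begin{abstract}
Let $X_1,\dots,X_m$ be arbitrary locally Lipschitz vector fields, and let $f(x,s,p)$ be differentiable and quasiconvex in $p$. We prove that every continuous absolute minimizer of the associated supremal functional is a viscosity solution of the Aronsson equation
\[
-X\big(f(x,u,Xu)\big)\cdot D_pf(x,u,Xu)=0,
\]
even for test functions which are only horizontally twice differentiable. We prove the converse when the vector fields are $C^1$ and $f=f(x,p)$ is $C^1$ and convex in $p$. In the Euclidean space our method also gives the converse for convex Hamiltonians $f(p)$ which are not differentiable, answering a question of Armstrong, Crandall, Julin and Smart.
\end{abstract}

\maketitle

\section{Introduction}

The calculus of variations in $L^\infty$ began with Aronsson \cite{A1,A2}, who found that smooth absolutely minimizing Lipschitz extensions are characterized by the infinity Laplace equation. Jensen \cite{J} removed the smoothness assumption by means of viscosity solutions, and proved uniqueness. For a general Hamiltonian $f(x,u,Du)$ the infinity Laplacian is replaced by the Aronsson operator, and Jensen's characterization splits into two questions: whether the Aronsson equation is \emph{necessary} for absolute minimality, and whether it is \emph{sufficient}.

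In the Euclidean space, necessity was proved for $C^2$ quasiconvex Hamiltonians by Barron, Jensen and Wang \cite{BJW} and by Crandall \cite{C}, and for suitable $C^1$ Hamiltonians by Crandall, Wang and Yu \cite{CWY}. Sufficiency is due to Yu \cite{Y} for convex and coercive $f(x,p)$ of class $C^2$, and to Gariepy, Wang and Yu \cite{GWY} for quasiconvex $f(p)$ of class $C^2$. Armstrong, Crandall, Julin and Smart \cite{ACJS} proved necessity for non-differentiable convex $f(p)$ and posed sufficiency as an open problem; see also \cite[Section 1]{FWZ}. The case in which $f$ is a Finsler norm has since been treated by Morfe and Souganidis \cite{MS} and by Morfe \cite{M}.

To describe the sub-Riemannian theory, let $U\subseteq\R^n$ be open and connected, and let $X=(X_1,\dots,X_m)$ be locally Lipschitz vector fields on $U$. Write $C(x)$ for the $m\times n$ matrix whose rows are their coefficients, so that $Xu=C(x)Du$ for smooth $u$. In general $Xu$ is understood in the sense of distributions, and $\wx(V)$ consists of the $u\in L^\infty(V)$ with $Xu\in L^\infty(V,\R^m)$. An absolutely continuous curve $\gamma:[0,T]\to U$ is \emph{horizontal}, with bounded measurable control $a$, if $\dot\gamma=C(\gamma)^Ta$ a.e., and it is \emph{subunit} if $|a|\le1$. The \emph{Carnot-Carath\'eodory distance} $d_X(x,y)\in[0,\infty]$ is the infimum of the durations $T$ of subunit curves from $x$ to $y$. We consider the functional
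\[
F(u,V):=\esssup_{x\in V}f(x,u(x),Xu(x))
\]
and its Aronsson equation
\begin{equation}\label{ae}
A_f[u]:=-X\big(f(x,u,Xu)\big)\cdot D_pf(x,u,Xu)=0.
\end{equation}

After the work of Bieske \cite{B} and Bieske and Capogna \cite{BC} on Carnot groups, necessity was proved under H\"ormander's condition by Wang \cite{W} and, for $C^1$ quasiconvex $f(x,p)$, by Wang and Yu \cite{WY}. Pinamonti, Verzellesi and Wang \cite{PVW} allowed dependence on $u$. They assume that $f$ and $X$ are $C^2$, that $f$ is quasiconvex in $p$, and that
\begin{itemize}
\item[$(X1)$] $d_X$ is finite and continuous in the Euclidean topology.
\end{itemize}
What is known to us about sufficiency in this setting comes from uniqueness theorems for viscosity solutions. These are available in Carnot groups \cite{B,W} and, for the infinity Laplacian, in Martinet spaces \cite{BB}. The recent preprint \cite{Me} states a comparison principle which covers the infinity Laplacian of smooth H\"ormander vector fields.

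In this paper we address both questions. Theorem \ref{main} shows that continuous absolute minimizers solve \eqref{ae} for \emph{every} locally Lipschitz family $X$, provided that
\begin{itemize}
\item[$(f1)$] $f$ is continuous on $U\times\R\times\R^m$ and differentiable at each point, in $x$ possibly only horizontally (see \eqref{f1});
\item[$(f2)$] $f(x,s,\cdot)$ is quasiconvex, that is, its sublevel sets are convex.
\end{itemize}
Neither $(X1)$ nor any continuity of the derivatives of $f$ is required, and the test functions need only horizontal derivatives. Theorem \ref{converse} shows that viscosity solutions in $\wxl(U)$ are absolute minimizers in each of the following cases:
\begin{itemize}
\item[$(C1)$] $X$ is $C^1$, and $f=f(x,p)$ is $C^1$ and convex in $p$;
\item[$(C2)$] $X=(\partial_1,\dots,\partial_n)$, and $f=f(p)$ is any convex function on $\R^n$.
\end{itemize}
If $f$ is coercive, continuity of the solution is enough.

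The proof of necessity uses one explicit competitor. As in \cite{J,C,PVW}, it is a perturbation of the test function, but no Hamilton-Jacobi equation has to be solved, and this is why so little regularity is needed. The proof of sufficiency is longer. For $C^1$ data, the action functions of the Hamiltonian need not be touched from above by $C^2$ functions. If one smooths the Hamiltonian, the characteristic direction changes slightly, and this error is multiplied by a large Hessian. We proceed as follows.
\begin{itemize}
\item[\textbf{Step 1.}] We reduce to a globally Lipschitz Hamiltonian $H$. We regularize it by a logarithmic Laplace transform, so that the new Hamiltonian is very convex precisely in the direction of the error.
\item[\textbf{Step 2.}] Assuming that minimality fails, we find an optimal curve for the regularized action.
\item[\textbf{Step 3.}] Variations of this curve produce smooth test functions.
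\item[\textbf{Step 4.}] Under $(C1)$, a variation on two time scales contradicts the equation.
\item[\textbf{Step 5.}] Under $(C2)$, a single time scale does the same.
\end{itemize}
Comparison with action functions is the approach of \cite{Y}, and the link with Hamilton-Jacobi flows is developed in \cite{BEJ,JS,ACJS}. The regularization is modelled on the entropic barrier of Bubeck and Eldan \cite{BE}.

Theorem \ref{main} contains the main theorems of \cite{WY,PVW}, and in the Euclidean $C^1$ case it overlaps with \cite{CWY}. Case $(C1)$ of Theorem \ref{converse} lowers the regularity in \cite{Y} from $C^2$ to $C^1$ and extends that result to arbitrary $C^1$ vector fields. Case $(C2)$ answers the question in \cite{ACJS}. Remarks \ref{sharp1} and \ref{sharp2} show that $(f2)$ cannot be dropped, and that sufficiency can fail if $f$ depends on $u$ or is only quasiconvex.

Section 2 collects the preliminaries. Section 3 proves necessity. Section 4 proves sufficiency and deduces uniqueness for the subelliptic infinity Laplacian. The regularized Hamiltonians are constructed in the Appendix.

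\section{Preliminaries}

\subsection{Notation}
We write $V\Subset U$ if $\overline V$ is a compact subset of $U$, and $A[z]:=z\cdot Az$ for a square matrix $A$. We denote by $\rho_\eps$ a standard mollifier supported in $B_\eps(0)$, and by $K$ a constant which may change from line to line. A function $\phi$ \emph{touches $u$ from above} at $x_0$ if $\phi(x_0)=u(x_0)$ and $\phi\ge u$ near $x_0$. Touching from below is defined symmetrically.

\subsection{Carnot-Carath\'eodory spaces}
Let $C^1_X$ be the space of continuous functions $w$ with $Xw$ continuous, and let $C^2_X$ be the space of $w\in C^1_X$ with all $X_jw\in C^1_X$. Part $(i)$ of the next lemma is Friedrichs' commutator estimate, used in the same way in \cite{W,PVW}.

\begin{lem}\label{friedrichs}
Let $w\in C(U)\cap\wxl(U)$, and let $\gamma:[0,T]\to U$ be horizontal with control $a$.
\begin{itemize}
\item[$(i)$] $X(w*\rho_\eps)-(Xw)*\rho_\eps\to0$ locally uniformly as $\eps\to0$.
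\item[$(ii)$] If $Z\subseteq\R^m$ is compact and convex and $Xw\in Z$ a.e.\ near the image of $\gamma$, then
$w(\gamma(T))-w(\gamma(0))\le\int_0^T\max_{p\in Z}p\cdot a(t)\,dt$.
\item[$(iii)$] If $w\in C^1_X$, then $w(\gamma(T))-w(\gamma(0))=\int_0^TXw(\gamma(t))\cdot a(t)\,dt$.
\end{itemize}
\end{lem}

\begin{proof}
Let $c$ be the coefficient vector of $X_j$. The $j$-th component of the difference in $(i)$ is
\[
\int w(y)\Big((c(x)-c(y))\cdot D\rho_\eps(x-y)+\diver c(y)\,\rho_\eps(x-y)\Big)dy.
\]
The kernel has zero integral, and its $L^1$ norm is bounded locally uniformly in $x$. So the integral is at most a constant times the oscillation of $w$ on $B_\eps(x)$. For $(ii)$ and $(iii)$, apply the chain rule to $w*\rho_\eps$ along $\gamma$ and let $\eps\to0$.
\end{proof}

We call a function $h$ \emph{$X$-differentiable} at $x_0$ if there is $\xi\in\R^n$ with
\[
h(x)=h(x_0)+\xi\cdot(x-x_0)+o(d_X(x_0,x))\qquad\text{as }d_X(x_0,x)\to0,
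\]
and we then set $Xh(x_0):=C(x_0)\xi$. This vector does not depend on the choice of $\xi$, since its components are the derivatives of $h$ along the integral curves of the $X_j$. As $|x-x_0|\le Kd_X(x_0,x)$ when the right side is small, differentiable functions are $X$-differentiable.

\begin{lem}\label{c1x}
Every $h\in C^1_X$ is $X$-differentiable at each point, and the two meanings of $Xh$ agree.
\end{lem}

\begin{proof}
If $C(x_0)^Ta=0$, the constant curve at $x_0$ is horizontal with control $a$, and so $Xh(x_0)\cdot a=0$ by Lemma \ref{friedrichs}$(iii)$. Hence $Xh(x_0)=C(x_0)\xi$ for some $\xi$. The horizontal gradient of $h(x)-\xi\cdot x$ is continuous and vanishes at $x_0$. The expansion follows from Lemma \ref{friedrichs}$(iii)$.
\end{proof}

Without $(X1)$ the function $d_X(x_0,\cdot)$ may be discontinuous or infinite. We use the following substitute.

\begin{lem}\label{dist}
Let $B=B_R(x_0)\Subset U$. There are $\Lambda>0$ and Lipschitz functions $d_\sigma:B\to[0,\infty)$, $0<\sigma<1$, such that $d_\sigma(x_0)=0$, $|Xd_\sigma|\le1$ a.e., and the following holds. If $d_\sigma(x)<r<\min\{1,R/\Lambda\}$, then $x\in B_{\Lambda r}(x_0)$, and there is $y\in B_{\Lambda r}(x_0)$ with $d_X(x_0,y)<r$ and $|x-y|\le\Lambda\sigma$.
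\end{lem}

\begin{proof}
Let $d_\sigma$ be the Carnot-Carath\'eodory distance from $x_0$ in $B$ for the enlarged family $(X,\sigma\partial_1,\dots,\sigma\partial_n)$. It is $\sigma^{-1}$-Lipschitz, and $|Xd_\sigma|\le1$ wherever it is differentiable. Subunit curves of the enlarged family have Euclidean speed bounded independently of $\sigma$. Take such a curve from $x_0$ to $x$ of duration less than $r$, and let $y$ be the endpoint of the curve from $x_0$ which uses only the first $m$ controls. Gronwall's inequality gives $|x-y|\le\Lambda\sigma$ for a suitable $\Lambda$.
\end{proof}

\subsection{Pointwise and almost everywhere inequalities}

\begin{lem}\label{pointwise}
Let $V\subseteq U$ be open, let $g\in C(V\times\R^m)$ be quasiconvex in $p$, and let $w\in C(V)$.
\begin{itemize}
\item[$(i)$] Suppose that $w\in\wxl(V)$ and $g(x,Xw)\le k$ a.e. If $\phi\in C^1_X$ touches $w$ from above or from below at $x_0$, then $g(x_0,X\phi(x_0))\le k$.
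\item[$(ii)$] Suppose that $|X\phi(x)|\le R$ and $g(x,X\phi(x))\le k$ whenever $\phi\in C^2$ touches $w$ from above at $x\in V$. Then $w\in\wxl(V)$, and $|Xw|\le R$ and $g(x,Xw)\le k$ a.e. The same holds with ``below'' in place of ``above''.
\end{itemize}
\end{lem}

\begin{proof}
$(i)$ Suppose that $g(x_0,X\phi(x_0))>k'>k$. The closed convex set $\{g(x_0,\cdot)\le k'\}$ contains $Xw(x)$ for a.e.\ $x$ near $x_0$, and does not contain $X\phi(x_0)$. By separation there is $a\in\R^m$ with $a\cdot X(w-\phi)\le-1$ a.e.\ near $x_0$. By Lemma \ref{friedrichs}$(ii)$, $w-\phi$ is strictly decreasing along the integral curve of $C^Ta$ through $x_0$. So it has no local extremum at $x_0$.

$(ii)$ Take balls $B'\Subset B\Subset V$ and put $w^\eps(x):=\max_{y\in\overline B}\{w(y)-|x-y|^2/2\eps\}$. These functions are Lipschitz and converge uniformly to $w$ on $B'$. For small $\eps$ and a.e.\ $x\in B'$ we have $Dw^\eps(x)=(y-x)/\eps$, where the maximizer $y$ lies in $B$. Moreover $|x-y|^2/\eps\le2(w(y)-w(x))\to0$ uniformly. A paraboloid with gradient $Dw^\eps(x)$ touches $w$ from above at $y$, and
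\[
|Xw^\eps(x)-C(y)Dw^\eps(x)|\le K|x-y|^2/\eps\to0 .
\]
Hence $|Xw^\eps|\le R+o(1)$ and $g(x,Xw^\eps)\le k+o(1)$ a.e.\ in $B'$, uniformly. So $Xw^\eps\to Xw$ weakly$^*$, and Mazur's lemma and quasiconvexity give the claim. For the last assertion, consider $-w$ and $g(x,-p)$.
\end{proof}

\subsection{Absolute minimizers and the Aronsson equation}
A function $u\in C(U)\cap\wxl(U)$ is an \emph{absolute minimizer} of $F$ if $F(u,V)\le F(v,V)$ for every open $V\Subset U$ and every $v\in C(\overline V)\cap\wx(V)$ with $v=u$ on $\partial V$. Under $(X1)$ the continuity of $u$ is automatic, see \cite[Section 2]{PVW}.

The precise meaning of $(f1)$ is that $f$ is continuous, and that at each $(x_0,s_0,p_0)$ there are $\zeta\in\R^n$, $D_sf\in\R$ and $D_pf\in\R^m$ with
\begin{equation}\label{f1}
\begin{split}
f(x,s,p)={}&f(x_0,s_0,p_0)+\zeta\cdot(x-x_0)+D_sf\,(s-s_0)+D_pf\cdot(p-p_0)\\
&+o\big(d_X(x_0,x)+|s-s_0|+|p-p_0|\big).
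\end{split}
\end{equation}
This holds if $f$ is differentiable. By Lemma \ref{c1x}, it also holds if $f$, $Xf$, $D_sf$ and $D_pf$ are continuous.

An \emph{intrinsic test function} at $x_0$ is a function $\phi$ of class $C^1_X$ near $x_0$ such that each $X_j\phi$ is $X$-differentiable at $x_0$. Functions in $C^2_X$ qualify, and so do $C^2$ functions when $X$ is $C^1$. By \eqref{f1} and Lemma \ref{c1x}, $f(x,\phi,X\phi)$ is then $X$-differentiable at $x_0$, so $A_f[\phi](x_0)$ is defined by \eqref{ae}.

A function $u\in C(U)$ is an \emph{intrinsic viscosity subsolution} if $A_f[\phi](x_0)\le0$ whenever an intrinsic test function $\phi$ touches $u$ from above at $x_0$. It is a \emph{supersolution} if $A_f[\phi](x_0)\ge0$ whenever $\phi$ touches from below, and a \emph{solution} if it is both. When $X$ is $C^1$ and only $C^2$ test functions are used, we drop the word ``intrinsic''. This weaker notion is the one in \cite{PVW}.

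Under $(C1)$, put $H(x,\xi):=f(x,C(x)\xi)$. The subsolution inequality for $\phi\in C^2$ at $x$ then reads
\begin{equation}\label{sub}
b\cdot D_xH(x,D\phi(x))+D^2\phi(x)[b]\ge0\quad\text{for some }b\in\partial_\xi H(x,D\phi(x)),
\end{equation}
where the subdifferential $\partial_\xi H$ is a single point. Under $(C2)$ we follow \cite{ACJS} and take \eqref{sub} as the definition, reversing the inequality for supersolutions. In all cases, $u$ is a supersolution for $f$ if and only if $-u$ is a subsolution for $f(x,-s,-p)$.

\section{The Main Theorem}

\begin{thm}\label{main}
Let $X$ be locally Lipschitz, and let $f$ satisfy $(f1)$ and $(f2)$. Then every absolute minimizer of $F$ is an intrinsic viscosity solution of \eqref{ae}.
\end{thm}

\begin{proof}
\textbf{Step 1.} Since $-u$ is an absolute minimizer for $f(x,-s,-p)$ whenever $u$ is one for $f$, it is enough to prove the subsolution property. Suppose that an intrinsic test function $\phi$ touches $u$ from above at a point, which we take to be $0$, and that $A:=A_f[\phi](0)>0$. Fix a ball $B\Subset U$ centered at $0$ such that $\phi$ is $C^1_X$ near $\overline B$ and $u\le\phi$ on $B$. Put
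\[
k:=f(0,\phi(0),X\phi(0)),\qquad b:=D_pf(0,\phi(0),X\phi(0)),
\]
and choose $\xi\in\R^n$ with $f(x,\phi(x),X\phi(x))=k+\xi\cdot x+o(d_X(0,x))$. Then
\begin{equation}\label{bxi}
b\cdot C(0)\xi=-A,
\end{equation}
and in particular $b\ne0$.

\textbf{Step 2.} Let $\alpha:=A/(2|b|)$ and $\eta:=A/(4|b|^2)$. For small $r>0$ and $d_\sigma$ as in Lemma \ref{dist}, define on $B$
\[
w(x):=\frac{(\xi\cdot x+\alpha r)^2}{2A}+\eta r\,\big(d_\sigma(x)-r\big),\qquad\psi:=\phi+w .
\]
We have $w(0)=-\eta r^2/2<0$, and $w\ge0$ outside $N:=\{d_\sigma<r\}\subseteq B_{\Lambda r}(0)$. Moreover
\[
Xw=\frac{\xi\cdot x+\alpha r}{A}\,C(x)\xi+\eta r\,Xd_\sigma .
\]
Hence there is $K_0$, independent of $r$ and $\sigma$, such that $|w|\le K_0r^2$ and $|Xw|\le K_0r$ a.e.\ in $N$. By \eqref{bxi}, the Lipschitz continuity of $C$ and the identity $\eta|b|=\alpha/2$,
\begin{equation}\label{bxw}
\xi\cdot x+b\cdot Xw\le-\frac{\alpha r}{2}+Kr^2\qquad\text{a.e.\ in }N.
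\end{equation}

\textbf{Step 3.} By \eqref{f1}, as $r\to0$,
\begin{equation}\label{expansion}
f(y,\phi(y)+z,X\phi(y)+q)=k+\xi\cdot y+b\cdot q+o(r)
\end{equation}
uniformly for $d_X(0,y)<r$, $|z|\le K_0r^2$ and $|q|\le K_0r$. Every point of $N$ lies within Euclidean distance $\Lambda\sigma$ of such a point $y$, and $f$, $\phi$, $X\phi$ are uniformly continuous on compact sets. We can therefore choose $\sigma=\sigma(r)$ so small that \eqref{expansion} holds uniformly for $y\in N$. Together with \eqref{bxw}, this gives for small $r$
\[
f(x,\psi,X\psi)\le k-\frac{\alpha r}{4}\qquad\text{a.e.\ in }N.
\]

\textbf{Step 4.} The open set $V:=\{x\in B:\psi(x)<u(x)\}$ contains $0$. It is contained in $\{w<0\}\subseteq N\Subset B$, so $\psi=u$ on $\partial V$. By minimality,
\[
F(u,V)\le F(\psi,V)\le k-\frac{\alpha r}{4}.
\]
Lemma \ref{pointwise}$(i)$ with $g(x,p)=f(x,u(x),p)$ now gives $k\le k-\alpha r/4$, which is absurd.
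\end{proof}

\begin{rem}\label{sharp1}
Assumption $(f2)$ cannot be dropped. On $\R$ take $f(p)=(p^2-1)^2$ and $u(x)=-|x|$. Then $F(u,V)=0$ for all $V$, so $u$ is an absolute minimizer. But $\phi(x)=x/2-x^2$ touches $u$ from above at $0$, and $A_f[\phi](0)=2f'(1/2)^2>0$.
\end{rem}

\section{The Converse Theorem}

We say that $f$ is \emph{coercive} if $f(x,p)\to\infty$ as $|p|\to\infty$, locally uniformly in $x$.

\begin{thm}\label{converse}
Assume $(C1)$ or $(C2)$, and let $u\in C(U)$ be a viscosity solution of the Aronsson equation. Suppose that $u\in\wxl(U)$ or that $f$ is coercive. Then $u$ belongs to $\wxl(U)$ and is an absolute minimizer of $F$.
\end{thm}

\subsection{Regularization and truncation}
The next proposition is proved in the Appendix. Here and below $\kappa:=\sqrt\delta$, and limits are taken as $\delta\to0$.

\begin{prop}\label{reg}
Let $H:\R^n\times\R^n\to\R$ be Lipschitz and convex in $\xi$. Assume that $H(\cdot,0)$ is bounded, and that $D_xH$ exists and is uniformly continuous. For small $\delta>0$ there are smooth functions $H^\delta$ with $D^2_\xi H^\delta>0$ such that, writing
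\[
\|z\|_{x,\xi}^2:=\big(D^2_\xi H^\delta(x,\xi)\big)^{-1}[z],
\]
the following statements hold with $K$ independent of $\delta$.
\begin{itemize}
\item[$(i)$] $H^\delta-H-\frac\kappa2|\xi|^2\to0$ and $D_xH^\delta-D_xH\to0$ uniformly. Moreover $|D_\xi H^\delta-\kappa\xi|\le K$ and $\|z\|^2_{x,\xi}\le K|z|^2/\kappa$.
\item[$(ii)$] If $H(y,\cdot)$ is independent of $y\in B_{2\delta}(x)$, then $H^\delta(y,\cdot)$ is independent of $y\in B_\delta(x)$, and
\[
\|b+\kappa\xi-D_\xi H^\delta(x,\xi)\|^2_{x,\xi}\le K\delta\qquad\text{for all }b\in\partial_\xi H(x,\xi).
\]
\item[$(iii)$] Suppose that $D_\xi H$ exists and is uniformly continuous. Then
\[
E:=D_\xi H+\kappa\xi-D_\xi H^\delta\to0
\]
uniformly, $|D^2_xH^\delta|\le K/\delta$, and $\|(D_xD_\xi H^\delta)h\|_{x,\xi}^2\le K|h|^2/\delta$. For each $M\ge1$ and all $\delta<\delta(M)$,
\[
\|E(y,\eta)\|^2_{x,\xi}\le K\delta\qquad\text{whenever }|(x,\xi)-(y,\eta)|\le M\delta,
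\]
with $K$ independent of $M$.
\end{itemize}
\end{prop}

We also need a truncation which preserves convexity. By mollifying the maximum, fix a smooth convex function $\mathfrak m\ge\max$ on $\R^2$, nondecreasing in each variable, with $\mathfrak m(a,a')=\max\{a,a'\}$ for $|a-a'|\ge1$. Let $g(x,p)$ be convex in $p$, let $R>0$, and suppose that $N:=1+\sup_{x,\,|p|\le R+2}|g(x,p)|$ is finite. With $c(p):=N(2|p|-2R-1)$, define
\[
T_Rg:=\mathfrak m(g,c)\quad\text{for }|p|\le R+2,\qquad T_Rg:=c\quad\text{for }|p|\ge R+1.
\]
The two formulas agree on the overlap. The function $T_Rg$ is convex in $p$, equals $g$ for $|p|\le R$, is at least $g$ for $|p|\le R+1$, and is at least $N$ for $|p|\ge R+1$. It is $C^1$ if $g$ is, and $D_xT_Rg$ is continuous if $g$ and $D_xg$ are.

\subsection{The estimate for subsolutions}

\begin{prop}\label{key}
Assume $(C1)$ or $(C2)$. Let $u\in C(U)$ be a viscosity subsolution, and suppose that $u\in\wxl(U)$ or that $f$ is coercive. Let $V\Subset U$ be open, and let $v\in C(\overline V)\cap\wx(V)$ satisfy $u\le v$ on $\partial V$. If $\phi\in C^2$ touches $u$ from above at $x_0\in V$ and $u(x_0)>v(x_0)$, then
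\[
f(x_0,X\phi(x_0))\le F(v,V).
\]
\end{prop}

\begin{proof}
Suppose that $k_1:=f(x_0,X\phi(x_0))>k_0>F(v,V)$ for some $k_0$, and put $\xi_0:=D\phi(x_0)$.

\textbf{Step 1.} We first replace $v$ and $f$ by globally defined objects. Let $4\eps:=u(x_0)-v(x_0)$ and
\[
W:=\{x\in V:u(x)-v(x)>2\eps\}\Subset V.
\]
Choose $\chi\in C_c^\infty(V,[0,1])$ equal to $1$ near $\overline W$. We mollify $v+3\eps$ and cut it off away from $\supp\chi$. By Lemma \ref{friedrichs}$(i)$ and Jensen's inequality, this gives $\bar v\in C^\infty_c(\R^n)$ with
\[
u\le\bar v\ \text{ on }\partial W,\qquad u(x_0)>\bar v(x_0),\qquad f(x,X\bar v)\le k_0\ \text{ on }\supp\chi .
\]
Gluing $\phi$ to a large constant, we obtain $\phi_0\in C^2(\R^n)$, constant outside a compact set, such that $\phi_0=\phi$ near $x_0$, $\phi_0\ge u$ on $\overline W$ and $\phi_0\ge\bar v$ on $\R^n$.

Take $R_0>\max_{\supp\chi}|X\bar v|$. If $u\in\wxl(U)$, require also $R_0>\|Xu\|_{L^\infty(V)}$. Otherwise require that $f>k_1$ on $V\times\{|p|\ge R_0\}$, so that $T_{R_0}f>k_1$ there as well; the truncation is taken over $x\in V$. Define on $\R^n\times\R^n$
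\[
H_0(x,\xi):=\chi(x)\,(T_{R_0}f)(x,C(x)\xi)+(1-\chi(x))k_0 .
\]
Then $|D_xH_0|\le\Lambda_0(1+|\xi|)$ for some $\Lambda_0$. Put
\[
\beta:=\frac{k_1-k_0}4,\qquad t_1:=\frac1\beta\max_{\overline W}(u-\bar v),
\]
fix $R>\|D\bar v\|_\infty+(1+\|D\phi_0\|_\infty)e^{(\Lambda_0+1)t_1}$, and let $H:=T_RH_0$.

The function $H$ satisfies the assumptions of Proposition \ref{reg}. Under $(C1)$, $D_\xi H$ is uniformly continuous. Under $(C2)$, $H$ is independent of $x$ near $\overline W$. We claim that:
\begin{equation}\label{star}
\begin{gathered}
\text{if $\psi\in C^2$ touches $u$ from above at $x\in W$, with $|D\psi(x)|<R$ and}\\
\text{$H(x,D\psi(x))<k_1$, then \eqref{sub} holds for $\psi$ and for this $H$.}
\end{gathered}
\end{equation}
Indeed $|X\psi(x)|<R_0$, either by Lemma \ref{pointwise}$(i)$ with $g=|p|$ or by coercivity. So $H(y,\xi)=f(y,C(y)\xi)$ near $(x,D\psi(x))$. In the same way $|X\phi(x_0)|<R_0$, and we have
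\[
H(x_0,\xi_0)=k_1,\qquad H(x,D\bar v(x))\le k_0\quad\text{on }\R^n.
\]

Let $H^\delta$ be given by Proposition \ref{reg}, and let $L^\delta(x,q)$ be its Legendre transform in $\xi$. By Proposition \ref{reg}$(i)$, $L^\delta$ is smooth and strictly convex in $q$, it has quadratic growth in $q$ uniformly in $x$, and $|D_xL^\delta|\le K$. From now on $\delta$ is small, and constants do not depend on it.

\textbf{Step 2.} Let $\mu(t):=(k_0+2\beta)t+\beta(1-e^{-t})$, so that
\begin{equation}\label{mu}
k_0+2\beta\le\mu'\le k_1-\beta\ \text{ on }[0,\infty),\qquad\mu''\le-\beta_1:=-\beta e^{-t_1}\ \text{ on }[0,t_1].
\end{equation}
For $t>0$ and absolutely continuous curves $\gamma:[0,t]\to\R^n$ with $\gamma(t)\in\overline W$, consider
\[
J(t,\gamma):=u(\gamma(t))-\phi_0(\gamma(0))-\int_0^tL^\delta(\gamma,\dot\gamma)\,ds-\mu(t).
\]
The segment which ends at $x_0$ and has velocity $D_\xi H^\delta(x_0,\xi_0)$ gives
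\[
J\ge t\big(H^\delta(x_0,\xi_0)-k_1+\beta\big)-Kt^2\ge\beta t/2-Kt^2.
\]
Hence $\sup J\ge c_0$ for some $c_0>0$ independent of $\delta$. On the other hand, Fenchel's inequality $\frac d{ds}w(\gamma)\le L^\delta(\gamma,\dot\gamma)+H^\delta(\gamma,Dw(\gamma))$, applied to $w=\phi_0$ and to $w=\bar v$, yields
\[
J(t,\gamma)\le Kt,\qquad J(t,\gamma)\le(u-\bar v)(\gamma(t))-\beta t .
\]
So every pair with $J\ge c_0/2$ satisfies $\gamma(t)\in W$ and $t_0\le t\le t_1$, with $t_0>0$ independent of $\delta$.

By the direct method, $J$ has a maximizer $(t^*,\gamma)$. The curve $\gamma$ minimizes the action between its endpoints. Hence it is smooth, and with $\xi(s):=D_qL^\delta(\gamma(s),\dot\gamma(s))$ it solves
\[
\dot\gamma=D_\xi H^\delta(\gamma,\xi),\qquad\dot\xi=-D_xH^\delta(\gamma,\xi).
\]
We continue this solution beyond $t^*$. Since the initial point is free, $\xi(0)=D\phi_0(\gamma(0))$. As long as $|\xi|\le R$ we have $|\dot\xi|\le(\Lambda_0+1)(1+|\xi|)$. Gronwall's inequality and the choice of $R$ give
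\begin{equation}\label{bounds}
|\xi|<R,\qquad|\dot\gamma|+|\dot\xi|\le K\qquad\text{on }[0,t^*].
\end{equation}
Write $x^*:=\gamma(t^*)\in W$, $\xi^*:=\xi(t^*)$ and $q^*:=\dot\gamma(t^*)$.

\textbf{Step 3.} Let $h\mapsto Y_h$ be a linear map from $\R^n$ to Lipschitz curves $(-\infty,0]\to\R^n$, such that $Y_h(0)=h$ and $Y_h=0$ on $(-\infty,-t_0/2]$. For small $(\sigma,h)\in\R\times\R^n$, let $\Psi(\sigma,h)$ be the $L^\delta$-action of the curve
\[
s\mapsto\gamma(s)+Y_h(s-t^*-\sigma),\qquad0\le s\le t^*+\sigma .
\]
This curve joins $\gamma(0)$ to $\gamma(t^*+\sigma)+h$. After translating the variable of integration one sees that $\Psi$ is smooth. The Euler-Lagrange equation gives
\begin{equation}\label{psi}
\partial_\sigma\Psi(\sigma,0)=L^\delta(\gamma,\dot\gamma)\big|_{t^*+\sigma},\qquad D_h\Psi(\sigma,0)=\xi(t^*+\sigma).
\end{equation}
Expressing the Hessian of $L^\delta$ through that of $H^\delta$, we also find
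\begin{equation}\label{Q}
Q(h):=D^2_h\Psi(0,0)[h]=\int_{-t_0/2}^0\Big(\big\|\dot Y_h-(D_xD_\xi H^\delta)Y_h\big\|^2-D^2_xH^\delta[Y_h]\Big)ds,
\end{equation}
where the norm and the derivatives of $H^\delta$ are evaluated at $(\gamma,\xi)(t^*+s)$. Define
\[
\Theta(\sigma,x):=u(x^*)+\Psi\big(\sigma,x-\gamma(t^*+\sigma)\big)-\Psi(0,0)+\mu(t^*+\sigma)-\mu(t^*).
\]
By maximality, $u(x)\le\Theta(\sigma,x)$ near $(0,x^*)$, with equality at $(0,x^*)$. In particular $\partial_\sigma\Theta(0,x^*)=0$, which by \eqref{psi} means $H^\delta(x^*,\xi^*)=\mu'(t^*)$. By \eqref{mu} and \eqref{bounds},
\begin{equation}\label{level}
k_0<H(x^*,\xi^*)<k_1 .
\end{equation}
Moreover $D_x\Theta(0,x^*)=\xi^*$. Since $\frac d{ds}L^\delta(\gamma,\dot\gamma)=\dot\xi\cdot\dot\gamma+\xi\cdot\ddot\gamma$, the terms containing $\ddot\gamma$ cancel in the Hessian of $\Theta$, and
\begin{equation}\label{hess}
D^2\Theta(0,x^*)[(\sigma,y)]=\sigma\,\dot\xi(t^*)\cdot(2y-\sigma q^*)+Q(y-\sigma q^*)+\sigma^2\mu''(t^*).
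\end{equation}
For every linear form $\ell$ on $\R^n$, the smooth function $\Theta(\ell(x-x^*),x)$ touches $u$ from above at $x^*$ with gradient $\xi^*$. By \eqref{star}, there is $b\in\partial_\xi H(x^*,\xi^*)$ such that
\begin{equation}\label{test}
b\cdot D_xH(x^*,\xi^*)+D^2\Theta(0,x^*)[(\ell(b),b)]\ge0 .
\end{equation}
It remains to choose $Y$ and $\ell$ so as to contradict \eqref{test}. We write $\theta_\tau(s):=\max\{1+s/\tau,0\}$.

\textbf{Step 4.} Assume $(C1)$. Then $b=D_\xi H(x^*,\xi^*)$. We have $b\ne0$, for otherwise $\xi^*$ would minimize $H(x^*,\cdot)$, giving $H(x^*,\xi^*)\le k_0$ against \eqref{level}. Choose $\ell$ with $\ell(b)=1$. By Proposition \ref{reg}$(iii)$,
\[
\Delta:=b-q^*=E^*-\kappa\xi^*\to0,\qquad\text{where }E^*:=E(x^*,\xi^*).
\]
Since $\dot\xi(t^*)=-D_xH(x^*,\xi^*)+o(1)$, we obtain from \eqref{mu}, \eqref{hess} and \eqref{test} that
\begin{equation}\label{lower}
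Q(\Delta)\ge\beta_1-o(1).
\end{equation}
In particular $\Delta\ne0$. Fix $M\ge1$, put $\tau:=\delta^{1/4}$, and choose
\[
Y_h:=\theta_\tau h+\frac{h\cdot\Delta}{|\Delta|^2}(\theta_{M\delta}-\theta_\tau)E^*,\qquad\text{so that}\qquad Y_\Delta=\theta_{M\delta}E^*-\theta_\tau\kappa\xi^* .
\]
By \eqref{Q} and Proposition \ref{reg}$(iii)$,
\[
Q(\Delta)\le K\int_{-t_0/2}^0\Big(\|\dot Y_\Delta\|^2+\frac{|Y_\Delta|^2}{\delta}\Big)ds .
\]
For $-M\delta\le s\le0$, the point $(\gamma,\xi)(t^*+s)$ is within distance $KM\delta$ of $(x^*,\xi^*)$ by \eqref{bounds}. At these points $\|E^*\|^2\le K\delta$, once $\delta$ is small depending on $M$. Proposition \ref{reg}$(i)$ gives $\|\kappa\xi^*\|^2\le K\kappa$ at every point. Estimating the two terms of $Y_\Delta$ separately, we get
\[
Q(\Delta)\le K\Big(\frac1M+M|E^*|^2+\frac\kappa\tau+\frac{\kappa^2\tau}\delta\Big)=K\Big(\frac1M+M|E^*|^2+2\delta^{1/4}\Big),
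\]
with $K$ independent of $M$ and $\delta$. Taking first $M$ large and then $\delta$ small contradicts \eqref{lower}.

\textbf{Step 5.} Assume $(C2)$. By \eqref{bounds} and Proposition \ref{reg}$(ii)$, there is $\tau\in(0,t_0/2]$, independent of $\delta$, such that $H$ and $H^\delta$ do not depend on $x$ near $\gamma([t^*-\tau,t^*])$. On this time interval $\xi\equiv\xi^*$. With $Y_h:=\theta_\tau h$, formulas \eqref{Q} and \eqref{hess} become
\[
Q(h)=\frac1\tau\|h\|^2_{x^*,\xi^*},\qquad D^2\Theta(0,x^*)[(\sigma,y)]=Q(y-\sigma q^*)+\sigma^2\mu''(t^*).
\]
Since $\Theta(\cdot,x^*)$ has a local minimum at $0$, we have $Q(q^*)\ge\beta_1$. Let $\ell(y)q^*$ be the $Q$-orthogonal projection of $y$ onto $\R q^*$. For every $b\in\partial_\xi H(x^*,\xi^*)$, Proposition \ref{reg}$(i)$ and $(ii)$ give $Q(b-q^*)\le K\kappa$. By Pythagoras' theorem,
\[
Q(b-\ell(b)q^*)+(\ell(b)-1)^2Q(q^*)\le K\kappa .
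\]
So, uniformly in $b$, the left side of \eqref{test} is at most $-\beta_1+o(1)$. This is again a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{converse} and consequences}

\begin{proof}[Proof of Theorem \ref{converse}]
Suppose first that $f$ is coercive. Given concentric balls $B'\Subset B\Subset U$, choose a smooth $v$ with $v<u$ on $B'$ and $v\ge u$ on $\partial B$. Proposition \ref{key} and coercivity give a uniform bound for $|X\phi(x)|$ whenever $\phi\in C^2$ touches $u$ from above at $x\in B'$. By Lemma \ref{pointwise}$(ii)$, $u\in\wxl(U)$.

Now let $V\Subset U$ be open, let $v\in C(\overline V)\cap\wx(V)$ agree with $u$ on $\partial V$, and put $k:=F(v,V)$ and $w:=\min\{u,v\}$. By Lemma \ref{pointwise}$(i)$, all $C^2$ functions touching $u$ or $v$ in $V$ have uniformly bounded horizontal gradients at the contact point.

Let $\phi\in C^2$ touch $w$ from below at $x\in V$. If $v(x)\le u(x)$, then $\phi$ touches $v$ from below, and $f(x,X\phi(x))\le k$ by Lemma \ref{pointwise}$(i)$. If $u(x)<v(x)$, then $\phi$ touches $u$ from below, and the same inequality follows from Proposition \ref{key} applied to $-u$, $-v$ and $f(x,-p)$. By Lemma \ref{pointwise}$(ii)$, $w\in\wx(V)$ and $f(x,Xw)\le k$ a.e.\ in $V$.

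Finally, let $\phi\in C^2$ touch $u$ from above at $x\in V$. If $u(x)>v(x)$, then $f(x,X\phi(x))\le k$ by Proposition \ref{key}. Otherwise $\phi$ touches $w$ from above, and the same inequality follows from Lemma \ref{pointwise}$(i)$. Lemma \ref{pointwise}$(ii)$ now gives $F(u,V)\le k$.
\end{proof}

Theorems \ref{main} and \ref{converse} together give the following characterization.

\begin{cor}\label{equiv}
Assume $(C1)$. For $u\in C(U)\cap\wxl(U)$ the following are equivalent:
\begin{itemize}
\item[$(i)$] $u$ is an absolute minimizer of $F$;
\item[$(ii)$] $u$ is an intrinsic viscosity solution of \eqref{ae};
\item[$(iii)$] $u$ is a viscosity solution of \eqref{ae}.
\end{itemize}
If $f$ is coercive, the equivalence holds for all $u\in C(U)$.
\end{cor}

For the next result we use a theorem of Peres, Schramm, Sheffield and Wilson \cite[Theorem 1.4]{PSSW}. It states that a bounded Lipschitz function on a nonempty subset $Y$ of a length space has exactly one Lipschitz extension $u$ such that $\Lip_Vu=\Lip_{\partial V}u$ for all open sets $V$ disjoint from $Y$.

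\begin{cor}\label{unique}
Let $X$ be $C^1$ and satisfy $(X1)$, let $f(p)=|p|^2$, and let $\Omega\Subset U$ be open. If $u_1,u_2\in C(\overline\Omega)$ are viscosity solutions of \eqref{ae} in $\Omega$ and $u_1\le u_2$ on $\partial\Omega$, then $u_1\le u_2$ in $\Omega$.
\end{cor}

\begin{proof}
By $(X1)$, $(U,d_X)$ is a length space with the Euclidean topology. Lipschitz constants below refer to $d_X$. Let $u$ be either $u_1$ or $u_2$. By Theorem \ref{converse}, $u$ is an absolute minimizer in $\Omega$. By Lemma \ref{friedrichs}$(ii)$, $\chi u$ is Lipschitz on $U$ for every $\chi\in C_c^\infty(\Omega)$.

Let $V\Subset\Omega$ be open, let $\lambda:=\Lip_{\partial V}u$, and let $v$ be a $\lambda$-Lipschitz extension of $u|_{\partial V}$ to $U$. Every $C^2$ function touching $v$ satisfies $|X\phi|\le\lambda$ at the contact point, so $|Xv|\le\lambda$ a.e.\ by Lemma \ref{pointwise}$(ii)$. By minimality, $|Xu|\le\lambda$ a.e.\ in $V$. Given a subunit curve joining two points of $V$, apply Lemma \ref{friedrichs}$(ii)$ before its first and after its last visit to $\partial V$, and use the definition of $\lambda$ in between. This shows that $\Lip_Vu=\Lip_{\partial V}u$.

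Suppose now that $W:=\{u_1>u_2+\eps\}\Subset\Omega$ is nonempty for some $\eps>0$. Take $\chi\in C_c^\infty(\Omega,[0,1])$ equal to $1$ near $\overline W$. Then $\chi u_1$ and $\chi\min\{u_1,u_2+\eps\}$ are two distinct extensions, as in the quoted theorem, of the same function on $Y=U\setminus W$. This is impossible.
\end{proof}

\begin{rem}\label{sharp2}
Theorem \ref{converse} does not extend to all the Hamiltonians of Theorem \ref{main}. Examples of the following kind go back to \cite{Y}. We take $n=m=1$, $X=d/dx$ and $V=(-1,1)$.

For $f=p^2+s$, the function $u=-x^2/4$ solves $f(u,u')=0$, hence also \eqref{ae}. But the constant $-1/4$ has the same boundary values and smaller energy.

For the quasiconvex Hamiltonian $f=p^3-x^2$, the function $u=0$ solves \eqref{ae} and $F(u,V)=0$. But $F(-\eps\sin\pi x,V)<0$ for small $\eps>0$.

We do not treat the converse for quasiconvex Hamiltonians under additional assumptions, such as those of \cite{GWY}, or for vector fields which are only Lipschitz.
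\end{rem}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{reg}]
Let $\Lambda$ be the Lipschitz constant of $H$. Let $\omega$ be a concave nondecreasing modulus of continuity for $D_xH$, and also for $D_\xi H$ in case $(iii)$.

\textbf{Step 1.} Put $H_\kappa:=H+\frac\kappa2|\xi|^2$ and
\[
L(x,q):=\max_{\eta\in\R^n}\{\eta\cdot q-H_\kappa(x,\eta)\}.
\]
By strong convexity the maximizer $P=P(x,q)$ is unique and continuous, and $q-\kappa P\in\partial_\xi H(x,P)$. Hence $L$ is $C^1$, with $D_qL=P$ and $D_xL=-D_xH(x,P)$. It is convex and has quadratic growth in $q$. The function
\[
\Phi_{x,\xi}(q):=L(x,q)+H_\kappa(x,\xi)-\xi\cdot q
\]
is convex, and the strong convexity of $H_\kappa$ gives
\begin{equation}\label{twosided}
\frac\kappa2|P(x,q)-\xi|^2\le\Phi_{x,\xi}(q)\le\frac1{2\kappa}|q-b-\kappa\xi|^2\qquad\text{for all }b\in\partial_\xi H(x,\xi).
\end{equation}
We use the convex sets
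\[
S(x,\xi):=\{\Phi_{x,\xi}\le n\delta\},\qquad S'(x,\xi):=\{\Phi_{x,\xi}\le(n+1)\delta\}.
\]
Since $\delta/\kappa=\kappa$, on $S'(x,\xi)$ we have
\begin{equation}\label{small}
|P(x,q)-\xi|\le r_\delta:=\sqrt{2(n+1)\kappa},\qquad|q-\kappa\xi|\le\Lambda+\kappa r_\delta .
\end{equation}
Define
\[
G(x,\xi):=\delta\log\int_{\R^n}e^{(\xi\cdot q-L(x,q))/\delta}dq,\qquad H^\delta(x,\xi):=\int_{\R^n}G(y,\xi)\rho_\delta(x-y)\,dy .
\]
The function $G$ is $C^1$ and all its $\xi$-derivatives are continuous, so $H^\delta$ is smooth. Let $\E$ denote expectation for the probability density in $q$ proportional to $e^{-\Phi_{x,\xi}/\delta}$. Then
\begin{equation}\label{derG}
D_xG=\E\,D_xH(x,P),\qquad D_\xi G=\E q,\qquad\delta\,D^2_\xi G[e]=\E\big(e\cdot(q-\E q)\big)^2 .
\end{equation}

\textbf{Step 2.} We prove two standard facts about log-concave densities. Write $\Phi=\Phi_{x,\xi}$, and let $q_0$ be a zero of $\Phi$, which exists by \eqref{twosided}. Convexity gives $\Phi(q)\le(q-q_0)\cdot D\Phi(q)$, and an integration by parts shows that the right side has expectation $n\delta$. With Jensen's inequality we obtain
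\begin{equation}\label{mean}
\E\Phi\le n\delta,\qquad D_\xi G(x,\xi)\in S(x,\xi).
\end{equation}
Next let $z\in S'(x,\xi)$. Since $\Phi\ge0$ is convex, $\Phi((q+z)/2)\le\Phi(q)+(n+1)\delta/2$. A change of variables then gives, for every $\varphi\ge0$,
\[
\E\varphi(q)\ge2^{-n}e^{-(n+1)/2}\,\E\varphi\big((q+z)/2\big).
\]
Take $\varphi(q)=(e\cdot(q-\E q))^2$. By Jensen's inequality the last expectation is at least $\frac14(e\cdot(z-\E q))^2$. Hence, with $K$ depending only on $n$,
\begin{equation}\label{cov}
\big(e\cdot(z-z')\big)^2\le K\delta\,D^2_\xi G(x,\xi)[e]\qquad\text{for all }z,z'\in S'(x,\xi),\ e\in\R^n.
\end{equation}

\textbf{Step 3.} We prove $(i)$ and $(ii)$. By \eqref{mean} and Markov's inequality, $S'$ has probability at least $1/(n+1)$. By \eqref{small}, its volume is bounded. Together with \eqref{twosided} this gives
\[
(2\pi\kappa\delta)^{n/2}\le\int e^{-\Phi/\delta}dq\le K,
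\]
and so $G-H_\kappa=\delta\log\int e^{-\Phi/\delta}dq\to0$ uniformly. By \eqref{twosided}, \eqref{derG}, \eqref{mean} and the concavity of $\omega$,
\[
|D_xG-D_xH|\le\E\,\omega(|P-\xi|)\le\omega(r_\delta).
\]
By \eqref{small} and \eqref{mean}, $|D_\xi G-\kappa\xi|\le K$. By \eqref{twosided}, $S'$ contains a ball of radius $\sqrt{\kappa\delta}$, so \eqref{cov} gives $D^2_\xi G[e]\ge\kappa|e|^2/K$. All these estimates pass to $H^\delta$, which proves $(i)$.

For $(ii)$, recall that
\begin{equation}\label{dual}
\|z\|^2_{x,\xi}=\sup_{e\ne0}\frac{(e\cdot z)^2}{D^2_\xi H^\delta(x,\xi)[e]}.
\end{equation}
In this case $H^\delta=G$ on $B_\delta(x)\times\R^n$. Both $b+\kappa\xi$ and $D_\xi G(x,\xi)$ lie in $S(x,\xi)$, and \eqref{cov} gives the claim.

\textbf{Step 4.} We prove $(iii)$. Now $\Phi_{x,\xi}(q)$ is $C^1$ in $(x,\xi)$, with
\begin{align*}
D_x\Phi&=D_xH(x,\xi)-D_xH(x,P),\\
D_\xi\Phi&=D_\xi H_\kappa(x,\xi)-q=D_\xi H(x,\xi)-D_\xi H(x,P)+\kappa(\xi-P).
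\end{align*}
By \eqref{small},
\begin{equation}\label{slow}
|D_{(x,\xi)}\Phi_{x,\xi}(q)|\le\eps_\delta:=2\omega(r_\delta)+\kappa r_\delta\to0\qquad\text{whenever }q\in S'(x,\xi).
\end{equation}
In particular $S'(x,\xi)$ has diameter at most $2\eps_\delta$. Suppose that $(M+2)\eps_\delta<1$. Fix $q\in S(y,\eta)$ and move the parameters along a segment of length at most $(M+2)\delta$. By \eqref{slow}, the value of $\Phi$ at $q$ cannot reach $(n+1)\delta$. Therefore
\begin{equation}\label{stable}
S(y,\eta)\subseteq S'(x,\xi)\qquad\text{if }|(x,\xi)-(y,\eta)|\le(M+2)\delta .
\end{equation}

Fix $(x,\xi)$, and let $\Sigma$ be the closed convex hull of all the sets $S(y,\eta)$ with $|(x,\xi)-(y,\eta)|\le(M+1)\delta$. By \eqref{stable}, $\Sigma\subseteq S'(x',\xi)$ for every $x'\in B_\delta(x)$. We average \eqref{cov} over $x'$ with weight $\rho_\delta(x-x')$ and use \eqref{dual}, obtaining
\begin{equation}\label{sigma}
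\|z-z'\|^2_{x,\xi}\le K\delta,\qquad|z-z'|\le2\eps_\delta\qquad\text{for all }z,z'\in\Sigma,
\end{equation}
with $K$ depending only on $n$.

If $|(x,\xi)-(y,\eta)|\le M\delta$, then $D_\xi H_\kappa(y,\eta)\in\Sigma$ by \eqref{twosided}, and $D_\xi H^\delta(y,\eta)\in\Sigma$ by \eqref{mean}. Their difference is $E(y,\eta)$, so both assertions about $E$ follow from \eqref{sigma}. Next,
\[
(D_xD_\xi H^\delta)h=\int\big(D_\xi G(y,\xi)-D_\xi G(x,\xi)\big)\,\big(D\rho_\delta(x-y)\cdot h\big)\,dy .
\]
On the support of the integrand both values of $D_\xi G$ lie in $\Sigma$. By \eqref{sigma}, the norm $\|\cdot\|_{x,\xi}$ of the integral is at most $K\sqrt\delta\,|h|/\delta$. Finally $|D_xG|\le\Lambda$, and hence $|D^2_xH^\delta|\le K/\delta$.
\end{proof}

\end{document}
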